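\documentclass[a4paper,11pt,leqno]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,tikz-cd,enumerate}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\Fin}{\mathrm{An}^{\mathrm{fin}}}
\newcommand{\hyp}{^{\mathrm{hyp}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Pro}{Pro}

\title{Approximate Fibrations and the Object Classifier}
\author{Claude}
\date{Autonomous unpublished manuscript}

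\begin{document}
\maketitle

\begin{abstract}
Kremer and Volpe identified the proper approximate fibrations between locally contractible $\infty$-topoi with the shape fibrations and, given enough points, with the shape quasi-fibrations. We give a short proof of their theorem. A single base change to the object classifier replaces the theory of internally filtered colimits and internally compact objects. The same argument proves their characterization of cell-like morphisms.
\end{abstract}

\section{Introduction}

An approximate fibration, in the sense of Coram and Duvall \cite{CD}, is a map along which homotopies can be lifted up to an arbitrarily small error. For proper maps of ANRs, Hughes, Taylor and Williams \cite{HTW} showed that this property can be read off from the homotopy types of preimages of open sets. Lacher \cite{Lac} had proved a result of the same kind for the smaller class of cell-like maps, and Lurie \cite[Section 7.3.6]{HTT} expressed cell-likeness in terms of sheaves.

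Kremer and Volpe \cite{KV} extended both theories to geometric morphisms of $\infty$-topoi. For cell-like morphisms they obtain the following.

\begin{theorem}[{\cite[Theorem 1.1 and Section 3]{KV}}]\label{thm:cell}
Let $f\colon\X\to\Y$ be a proper geometric morphism. Among the conditions
\begin{enumerate}[(1)]
\item $f$ is cell-like, that is, $f^*$ is fully faithful;
\item $\sh(\X_{/f^*U})\to\sh(\Y_{/U})$ is invertible for every $U\in\Y$;
\item the fiber $\X_y$ has trivial shape for every point $y$ of $\Y$,
\end{enumerate}
one has $(1)\Leftrightarrow(2)\Rightarrow(3)$. All three are equivalent if the constant objects of $\X$ and $\Y$ are hypercomplete and $\Y\hyp$ has enough points.
\end{theorem}

They call $f$ an \emph{approximate fibration} if $f_*f^*$ is an internal hom functor $(-)^E$, compatibly with passage to the slices of $\Y$; see Definition~\ref{def:approx}. Their main theorem is the subject of this paper.

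\begin{theorem}[{\cite[Theorem 1.2 and Section 4.2]{KV}}]\label{thm:main}
Let $f\colon\X\to\Y$ be a proper geometric morphism of locally contractible $\infty$-topoi. Among the conditions
\begin{enumerate}[(1)]
\item $f$ is an approximate fibration;
\item $f$ is a \emph{shape fibration}: the map $\sh(\X_{/f^*U})\to\sh(\Y_{/U})\times_{\sh(\Y)}\sh(\X)$ is invertible for every $U\in\Y$;
\item $f$ is a \emph{shape quasi-fibration}: the map $\sh(\X_y)\to\{y\}\times_{\sh(\Y)}\sh(\X)$ is invertible for every point $y$ of $\Y$,
\end{enumerate}
one has $(1)\Leftrightarrow(2)\Rightarrow(3)$. All three are equivalent if $\Y\hyp$ has enough points.
\end{theorem}

As in \cite{KV}, we form the locally constant object $E$ classified by $\sh(\X)\to\sh(\Y)$ and a comparison map $\alpha_G\colon G^E\to f_*f^*G$. Condition (2) says that $\alpha_G$ is invertible for constant $G$, and (3) says the same on stalks. There are two difficulties. One must pass from constant $G$ to arbitrary $G$, and conversely one must show that a corepresenting object is locally constant.

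Kremer and Volpe handle these with three results of Martini and Wolf \cite{MWa,MWb}: proper morphisms preserve internally filtered colimits, the internal category of $\Y$-groupoids is compactly generated, and its compact objects admit a local description. They also use a limit formula for the shapes of the fibers, and the compactness of those shapes. Our proof needs none of these statements. Every $G\in\Y$ is the pullback of one object $\U$ along a section of $\Fun(\Fin,\Y)\to\Y$, and $\U$ is just the diagram of all finite constant objects. Properness says by definition that $f_*f^*$ commutes with this pullback. This resolves both difficulties at once (Theorem~\ref{thm:key}).

The choice of $E$ and $\alpha$, the plan of reducing to constant objects, and the translation of sections and stalks into shapes are taken from \cite{KV}. The principle that a construction stable under inverse images is determined on the object classifier is classical for $1$-topoi; see Johnstone and Wraith \cite{JW}. The retract argument in Theorem~\ref{thm:key} is a local form of the usual proof that compact animae are finitely dominated, and it stands in for the description of compact objects in \cite{MWb}. Base change has also been used recently to study shapes of products \cite{Leh} and quasifibrations of profinite shapes \cite{HSS}. The comparison with approximate fibrations of ANRs is deduced from Theorem~\ref{thm:main} in \cite[Section 4.3]{KV}, and we do not repeat it.

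\section{Recollections on topoi and shapes}

This section states the results that we quote and derives two formal lemmas. From now on, topos means $\infty$-topos.

\subsection{Topos theory}\label{sec:topoi}

Let $\An$ be the topos of animae and $\Fin$ its full subcategory of finite animae. In any topos, $\ul K$ denotes the constant object on $K\in\An$, and $G|_U$ denotes the restriction of $G$ to the slice over $U$. A \emph{cover} is a small family $(V_i)$ for which $\coprod V_i\to1$ is an effective epimorphism. Inverse image functors preserve covers, and invertibility of a map can be tested on a cover.

An object $E$ is \emph{locally constant} if, for some cover, each $E|_{V_i}$ is constant. We call it \emph{locally finitely dominated} if, for some cover, each $E|_{V_i}$ is a retract of an object $\ul{K_i}$ with $K_i\in\Fin$. Inverse image functors preserve both properties.

A pullback square of topoi
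\begin{equation}\label{eq:pullback}
\begin{tikzcd}
\X' \ar[r,"t"] \ar[d,"f'"'] & \X \ar[d,"f"]\\
\Y' \ar[r,"s"] & \Y
\end{tikzcd}
\end{equation}
has a base change map $s^*f_*\to f'_*t^*$. The morphism $f$ is \emph{proper} if this map is invertible for every $s$, and the same holds with any pullback of $f$ in place of $f$ \cite[Definition 7.3.1.4]{HTT}. In particular, pullbacks of proper morphisms are proper. If $s$ is the \'etale morphism $\Y_{/U}\to\Y$, then $f'$ is $f_{/U}\colon\X_{/f^*U}\to\Y_{/U}$ \cite[Remark 6.3.5.8]{HTT}. If $s$ is a point $y\colon\An\to\Y$, then $\X'$ is by definition the fiber $\X_y$.

Direct images preserve hypercomplete objects, since inverse images preserve $\infty$-connective maps \cite[Proposition 6.5.1.16]{HTT}. If $\Y\hyp$ has enough points, then a map between hypercomplete objects of $\Y$ is invertible as soon as all its stalks are.

\subsection{Shapes and local contractibility}

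The \emph{shape} $\sh(\Y)\in\Pro(\An)$ is defined by
\[
\Map(\sh(\Y),K)\simeq\Map_\Y(1,\ul K),\qquad K\in\An,
\]
where geometric morphisms act on the right-hand side by inverse image. The functors $\Map(-,K)$ jointly detect equivalences in $\Pro(\An)$, and the inclusion $\An\subset\Pro(\An)$ preserves finite limits. We abbreviate $\sh(\Y_{/U})$ to $|U|$.

A topos $\Y$ is \emph{locally contractible} if $K\mapsto\ul K$ has a left adjoint, which is then $U\mapsto|U|$. This property holds for $\An$ and passes to slices. We write $u_\Y\colon1\to\ul{\sh(\Y)}$ for the unit. Like \cite{KV}, we rely on the following facts about such a topos.

\begin{enumerate}[(L1)]
\item For maps $A\to B$ in $\An$ and $U\to\ul B$ in $\Y$, the canonical map $|U\times_{\ul B}\ul A|\to|U|\times_BA$ is invertible \cite[Proposition A.1.9]{HA}.
\item For $B=\sh(\Y)$, the functor $\eta^*\colon\An_{/B}\to\Y$ given by $\eta^*A=1\times_{\ul B}\ul A$ is a fully faithful right adjoint. Its essential image consists of the locally constant objects \cite[Theorem A.1.15]{HA}.
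\item Locally constant objects are hypercomplete \cite[Corollary A.1.17]{HA}.
\end{enumerate}

\begin{lemma}\label{lem:lc}
Let $E$ be an object of a locally contractible topos $\Y$.
\begin{enumerate}[(a)]
\item If $E$ is locally finitely dominated, then it is locally constant.
\item If $E$ is locally constant and $s\colon\Y'\to\Y$ has locally contractible source, then $|s^*E|\to\sh(\Y')\times_{\sh(\Y)}|E|$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The essential image of a fully faithful right adjoint is closed under retracts. By (L2) for the slices of $\Y$, the object $E$ is therefore locally constant on each member of a cover.

(b) Write $E=\eta^*A$, so that $s^*E=1\times_{\ul B}\ul A$ in $\Y'$. By (L1) for $\Y$ and $\Y'$, the projections to $\ul A$ identify $|E|$ with $A$ and $|s^*E|$ with $\sh(\Y')\times_BA$.
\end{proof}

\subsection{Exponentials}

We write $G^E$ for the internal hom of a topos. For $s\colon\Y'\to\Y$ and $E,G\in\Y$, applying $s^*$ to the evaluation $G^E\times E\to G$ and transposing gives a map
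\[
\kappa\colon s^*(G^E)\longrightarrow(s^*G)^{s^*E}.
\]
It is natural in $E$ and $G$. It is compatible with composition of geometric morphisms, and with the composition maps $H^G\times G^E\to H^E$.

\begin{lemma}\label{lem:exp}
The map $\kappa$ is invertible in each of the following cases:
\begin{enumerate}[(a)]
\item $s$ is \'etale;
\item $E$ is locally finitely dominated;
\item $\Y$ and $\Y'$ are locally contractible, and $E$ and $G$ are locally constant.
\end{enumerate}
In case (c), the object $G^E$ is locally constant.
\end{lemma}

\begin{proof}
If $\Y'=\Y_{/U}$, the sections of both sides over $V\to U$ are $\Map_\Y(V\times E,G)$. This proves (a), and shows that the other assertions can be checked on a cover of $\Y$.

In (b), we may thus assume that $E$ is a retract of $\ul K$ with $K$ finite, and then, by naturality, that $E=\ul K$. Now $G^{\ul K}=\lim_KG$ is a finite limit, so $s^*$ preserves it.

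In (c), we may assume that $E=\ul K$ and $G=\ul L$. The constant object functors of $\Y$ and $\Y'$ preserve all limits. Hence $\kappa\colon\ul{L^K}\to\ul L^{\ul K}$ is invertible in both topoi, and the claim for $s$ follows by two-out-of-three.
\end{proof}

\subsection{The object classifier}\label{sec:classifier}

We quote two general facts.

\begin{enumerate}[(O1)]
\item If $C$ is small and has finite limits, the colimit-preserving extension $\Fun(C^{\mathrm{op}},\An)\to\Y$ of a left exact functor from $C$ to a topos $\Y$ is left exact \cite[Proposition 6.1.5.2]{HTT}.
\item The product of two topoi is their tensor product as presentable $\infty$-categories (\cite[Example 4.8.1.19]{HA}, \cite[Theorem 2.15]{AL}). In particular, for small $C$, the product of $\Y$ and $\Fun(C,\An)$ is $\Fun(C,\Y)$, naturally in $\Y$.
\end{enumerate}

The topos $\Fun(\Fin,\An)$ is the \emph{object classifier}. Its product with $\Y$ is
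\[
\widetilde\Y=\Fun(\Fin,\Y),
\]
and the inverse image of the projection $p\colon\widetilde\Y\to\Y$ forms constant diagrams. The inclusion $\iota\colon\Fin\to\An$ pulls back along the other projection to the object
\[
\U\in\widetilde\Y,\qquad \U(K)=\ul K.
\]
Let $G\in\Y$. By (O1), the left exact functor $K\mapsto G^{\ul K}$ on $(\Fin)^{\mathrm{op}}$ defines a geometric morphism $\Y\to\Fun(\Fin,\An)$. It pulls $\iota=\Map(*,-)$ back to $G$. Its graph is therefore a geometric morphism
\begin{equation}\label{eq:section}
s_G\colon\Y\to\widetilde\Y\qquad\text{with}\qquad p\,s_G\simeq\id,\quad s_G^*\U\simeq G.
\end{equation}

\section{A corepresentability theorem}

In this section $f\colon\X\to\Y$ is a proper morphism between arbitrary topoi. We spell out the definition of an approximate fibration, reduce it to a condition on finite constant objects, and deduce Theorem~\ref{thm:cell}.

\subsection{The comparison map}

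A \emph{pair} for $f$ consists of an object $E\in\Y$ and a section $e\colon1\to f^*E$. For $G\in\Y$, let
\[
\alpha_G\colon G^E\longrightarrow f_*f^*G
\]
be adjoint to the composite
\begin{equation}\label{eq:adjoint}
f^*(G^E)\xrightarrow{(\id,e)}f^*(G^E)\times f^*E\xrightarrow{f^*\mathrm{ev}}f^*G.
\end{equation}
On global sections, $\alpha_G$ sends $h\colon E\to G$ to $f^*h\circ e$. The section $e$ also defines a lift $\X\to\X_{/f^*E}\to\Y_{/E}$ of $f$, and so a map $\sh(\X)\to|E|$. By the definition of shape, $\alpha_{\ul K}$ is given on global sections by the induced map
\begin{equation}\label{eq:global}
\Map(|E|,K)\longrightarrow\Map(\sh(\X),K).
\end{equation}

In the situation of \eqref{eq:pullback}, we obtain a pair $(s^*E,t^*e)$ for $f'$, with comparison map $\alpha'$. The square
\begin{equation}\label{eq:square}
\begin{tikzcd}[column sep=large]
s^*(G^E) \ar[r,"s^*\alpha_G"] \ar[d,"\kappa"'] & s^*f_*f^*G \ar[d,"\simeq"]\\
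(s^*G)^{s^*E} \ar[r,"\alpha'_{s^*G}"] & f'_*f'^*s^*G
\end{tikzcd}
\end{equation}
commutes, because both composites are adjoint to the image of \eqref{eq:adjoint} under $t^*$. The right vertical arrow is the base change map, which is invertible since $f$ is proper. By Lemma~\ref{lem:exp}(a), the square shows in particular that $\alpha$ commutes with restriction to slices.

\begin{definition}\label{def:approx}
A pair $(E,e)$ is \emph{corepresenting} if, for all $U\in\Y$ and $G\in\Y_{/U}$, the comparison map $G^{E|_U}\to(f_{/U})_*(f_{/U})^*G$ of the restricted pair is invertible. The morphism $f$ is an \emph{approximate fibration} if it has a corepresenting pair.
\end{definition}

\begin{remark}
This is the definition of \cite[Section 4.2]{KV}, written in components. There the functors $(f_{/U})_*(f_{/U})^*$ are assembled into a functor internal to $\Y$, which is required to be corepresented by some $E$. By Yoneda's lemma \cite[Theorem 4.7.8]{Mar}, transformations from the functor corepresented by $E$ to this one correspond to global sections $e$ of $f_*f^*E$. The transformation attached to $e$ is $h\mapsto f^*h\circ e$ on every slice, which is $\alpha$. Internal category theory plays no further role.
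\end{remark}

\subsection{Reduction to finite animae}

\begin{theorem}\label{thm:key}
Let $f$ be proper, and let $(E,e)$ be a pair such that $\alpha_{\ul K}$ is invertible for every $K\in\Fin$. The following conditions are equivalent:
\begin{enumerate}[(1)]
\item $(E,e)$ is corepresenting;
\item $\alpha_E$ is invertible;
\item $E$ is locally finitely dominated.
\end{enumerate}
\end{theorem}

\begin{proof}
Pull back $f$ and $(E,e)$ along $p\colon\widetilde\Y\to\Y$. By (O2), we obtain the proper morphism
\[
\tilde f\colon\Fun(\Fin,\X)\to\Fun(\Fin,\Y)
\]
and a pair whose object is the constant diagram $\widetilde E=p^*E$. The functors $\tilde f^*$ and $-\times\widetilde E$ are postcomposition with $f^*$ and $-\times E$. Their right adjoints are therefore postcomposition with $f_*$ and $(-)^E$. Thus the comparison map $\tilde\alpha_\U$ has components $\alpha_{\ul K}$, and it is invertible by hypothesis.

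Now let $G\in\Y$. By \eqref{eq:section}, pulling back further along $s_G$ recovers $f$ and $(E,e)$, and turns $\U$ into $G$. The square \eqref{eq:square} for $\tilde f$, $s_G$ and $\U$ shows that
\begin{equation}\label{eq:key}
\text{the composite}\quad s_G^*\bigl(\U^{\widetilde E}\bigr)\xrightarrow{\ \kappa_G\ }G^E\xrightarrow{\ \alpha_G\ }f_*f^*G\quad\text{is invertible,}
\end{equation}
where $\kappa_G$ denotes the map $\kappa$ for $s_G$.

The implication $(1)\Rightarrow(2)$ is trivial.

$(2)\Rightarrow(3)$. By \eqref{eq:key}, the map $\kappa_E$ is invertible. Let $K$ run through the finite animae up to equivalence, and consider the composition maps
\[
\tilde c\colon\coprod_K\U^{\ul K}\times\ul K^{\widetilde E}\to\U^{\widetilde E}\ \text{ in }\widetilde\Y,
\qquad
c\colon\coprod_KE^{\ul K}\times\ul K^{E}\to E^E\ \text{ in }\Y.
\]
The value of $\tilde c$ at $L\in\Fin$ is $\coprod_K\ul L^{\ul K}\times\ul K^E\to\ul L^E$. This map has a section, given by the summand $K=L$ and the identity of $\ul L$. Since limits and colimits in $\widetilde\Y$ are computed objectwise, $\tilde c$ is an effective epimorphism. Hence so is $\kappa_E\circ s_E^*\tilde c$. This last map factors through $c$, because $\kappa$ is compatible with composition. Therefore $c$ is an effective epimorphism.

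Let $V_K$ be the fiber of $E^{\ul K}\times\ul K^E\to E^E$ over $\id_E\colon1\to E^E$. Then $\coprod V_K\to1$ is a pullback of $c$, so the $V_K$ form a cover. By the definition of $V_K$, the identity of $E|_{V_K}$ factors through $\ul K$.

$(3)\Rightarrow(1)$. The hypotheses of the theorem and condition (3) pass to every $f_{/U}$. It thus suffices to show that $\alpha_G$ is invertible for $G\in\Y$. Since $\widetilde E$ is locally finitely dominated, $\kappa_G$ is invertible by Lemma~\ref{lem:exp}(b). Now apply \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cell}]
Take $E=1$, so that $\alpha$ is the unit $\id\to f_*f^*$. By Theorem~\ref{thm:key}, condition (1) holds if and only if $\alpha_{\ul K}$ is invertible for all $K\in\An$. By \eqref{eq:square} and \eqref{eq:global}, condition (2) says that these maps are invertible on sections over every $U$, and (3) says that they are invertible on every stalk. This gives $(1)\Leftrightarrow(2)\Rightarrow(3)$. Under the additional hypotheses, $\ul K$ and $f_*\ul K$ are hypercomplete, so stalks detect whether $\alpha_{\ul K}$ is invertible.
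\end{proof}

\section{Approximate fibrations}

From now on, $f\colon\X\to\Y$ is a proper morphism of locally contractible topoi. We express the two shape conditions in terms of $\alpha$, and then apply Theorem~\ref{thm:key}.

\subsection{Shape fibrations and quasi-fibrations}

\begin{definition}
A pair $(E,e)$ is a \emph{homotopy fiber} of $f$ if $E$ is locally constant and the map $\sh(\X)\to|E|$ is invertible.
\end{definition}

\begin{lemma}\label{lem:exists}
The morphism $f$ has a homotopy fiber with $E=\eta^*\sh(\X)$.
\end{lemma}

\begin{proof}
Write $\phi\colon A\to B$ for $\sh(f)$. The sections $f^*u_\Y$ and $\ul\phi\circ u_\X$ of $\ul B$ in $\X$ agree, since both correspond to $\phi$. Hence $u_\X$ lifts to a section $e$ of $f^*E=1\times_{\ul B}\ul A$. By (L1), the projection $E\to\ul A$ induces an equivalence $|E|\to A$. The composite $\sh(\X)\to|E|\to A$ corresponds to $u_\X$, so it is the identity.
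\end{proof}

\begin{proposition}\label{prop:dictionary}
Let $(E,e)$ be any homotopy fiber of $f$.
\begin{enumerate}[(a)]
\item $f$ is a shape fibration if and only if $\alpha_{\ul K}$ is invertible for all $K\in\An$.
\item $f$ is a shape quasi-fibration if and only if $y^*\alpha_{\ul K}$ is invertible for all $K\in\An$ and all points $y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $s\colon\Y'\to\Y$ have locally contractible source. Pulling back $\X\to\Y_{/E}\to\Y$ along $s$ and taking shapes gives the diagram
\[
\begin{tikzcd}
\sh(\X') \ar[r,"g"] \ar[d] & {|s^*E|} \ar[r] \ar[d] & \sh(\Y') \ar[d]\\
\sh(\X) \ar[r,"\simeq"] & {|E|} \ar[r] & \sh(\Y).
\end{tikzcd}
\]
The right square is a pullback by Lemma~\ref{lem:lc}(b). So the outer rectangle is a pullback if and only if $g$ is invertible. By Lemma~\ref{lem:exp}(c), the square \eqref{eq:square} identifies $s^*\alpha_{\ul K}$ with $\alpha'_{\ul K}$, which on global sections is $\Map(g,K)$ by \eqref{eq:global}. Therefore the outer rectangle is a pullback if and only if, for all $K$, the map $s^*\alpha_{\ul K}$ is invertible on global sections. Letting $s$ run through the \'etale morphisms gives (a), and letting it run through the points gives (b).
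\end{proof}

\subsection{The characterization of approximate fibrations}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$(1)\Rightarrow(2)$. Let $(E,e)$ be a corepresenting pair. By Theorem~\ref{thm:key} and Lemma~\ref{lem:lc}(a), the object $E$ is locally constant. All $\alpha_{\ul K}$ are invertible, so $\sh(\X)\to|E|$ is invertible by \eqref{eq:global}. Thus $(E,e)$ is a homotopy fiber, and Proposition~\ref{prop:dictionary}(a) gives (2).

For the remaining implications, let $(E,e)$ be the homotopy fiber of Lemma~\ref{lem:exists}.

$(2)\Rightarrow(1)$. By Proposition~\ref{prop:dictionary}(a), the map $\alpha_G$ is invertible for constant $G$. Since $\alpha$ commutes with restriction to the members of a cover, $\alpha_G$ is invertible for locally constant $G$, and in particular for $G=E$. By Theorem~\ref{thm:key}, the pair $(E,e)$ is corepresenting.

$(2)\Rightarrow(3)$. This is immediate from Proposition~\ref{prop:dictionary}.

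$(3)\Rightarrow(2)$, assuming that $\Y\hyp$ has enough points. The source $\ul K^E$ of $\alpha_{\ul K}$ is locally constant by Lemma~\ref{lem:exp}, and its target $f_*\ul K$ is the direct image of a constant object. Both are hypercomplete by (L3). The stalks of $\alpha_{\ul K}$ are invertible by Proposition~\ref{prop:dictionary}(b), so $\alpha_{\ul K}$ is invertible. Proposition~\ref{prop:dictionary}(a) gives (2).
\end{proof}

\begin{remark}
The argument also yields the two supplements to the theorem in \cite[Section 4.2]{KV}. First, the proof of $(2)\Rightarrow(1)$ identifies the corepresenting object as $\eta^*\sh(\X)$, and it applies equally to each $f_{/U}$.

Second, (1) and (2) hold if and only if $f_*f^*$ preserves locally constant objects. Under (1) we have $f_*f^*\simeq(-)^E$ with $E$ locally constant, so Lemma~\ref{lem:exp} gives one direction. For the other, take a homotopy fiber $(E,e)$. Then $\alpha_{\ul K}$ is a map between locally constant objects, so by Yoneda's lemma it suffices to test it on sections over locally constant $U$. By the proof of Proposition~\ref{prop:dictionary}, this amounts to $|f^*U|\simeq\sh(\X)\times_{\sh(\Y)}|U|$, which is Lemma~\ref{lem:lc}(b) for $s=f$.
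\end{remark}

\end{document}
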